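\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lm}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{coro}[teo]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[teo]{Definition}
\newtheorem{oss}[teo]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sf}{\mathbb{S}^{N-1}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\dv}{div}

\title[Uniqueness of optimal flows]{Uniqueness of optimal flows\\ without strict convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Beckmann's problem: minimize $\int_\Omega H(\sigma)$ among vector fields with prescribed divergence and boundary flux. For a convex cost $H$ of power growth and a Lipschitz domain $\Omega\subset\R^N$, we prove that the solution is unique for all data if and only if $H$ is {\it not affine on any triangle}. For an arbitrary convex cost of this growth, two solutions can differ only where their values belong to such triangles. We also treat superlinear costs on $\R^N$, including capacity constraints, and give applications to optimal design and to elastoplastic torsion.
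\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Aim of the paper}
A commodity has to be moved inside a region $\Omega\subset\R^N$, $N\ge2$. The excess of supply over demand is $f$, and the flux through the boundary is $\gamma$. In Beckmann's model \cite{Be}, the traffic flow $\sigma$ solves
\begin{equation}\tag{$B$}\label{B}
\min\left\{\int_\Omega H(\sigma)\,dx\,:\,-\dv\sigma=f\ \text{in }\Omega,\quad \sigma\cdot\nu=\gamma\ \text{on }\partial\Omega\right\}.
\end{equation}
If congestion appears only above a threshold, a natural cost is
\begin{equation}\label{model}
H(z)=|z|+(|z|-1)_+^q,\qquad q>1.
\end{equation}
This function is affine on every radius of the unit ball. Convexity therefore determines the direction of the traffic in the uncongested region, but not its intensity. The difference of two optimal intensities solves a transport equation along a merely measurable field, on a set about which nothing is known.

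We show that the optimal flow is nevertheless unique. More generally, we determine all the convex costs of power growth for which \eqref{B} is uniquely solvable.

\subsection{A glimpse of transport rays}
There are two classical sources of uniqueness. The first is strict convexity of $H$, which is the usual assumption in congested transport, see \cite{BCS,CJS}.

The second is specific to $H(z)=|z|$, when \eqref{B} is equivalent to Monge's problem. Here uniqueness of the optimal flow is a theorem of Ambrosio \cite{Am} and of Feldman and McCann \cite{FM}; see Caravenna \cite{Ca} for strictly convex norms. The proofs use the fact that the Kantorovich potential is $1$-Lipschitz on the whole domain, which organizes the flow into non-crossing segments. For the cost \eqref{model} the potential has slope larger than $1$ in the congested region, and this description is no longer available. We will recover a decomposition into segments, not for a solution, but for the {\it difference} of two solutions.

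\subsection{Main results}
Let $1<q<\infty$ and $p=q/(q-1)$. Unless otherwise stated, $H:\R^N\to\R$ is convex and, for some $\Lambda\ge1$,
\begin{equation}\label{growth}
\Lambda^{-1}|z|^q-\Lambda\le H(z)\le\Lambda\,(1+|z|^q).
\end{equation}
A field $\sigma\in L^q(\Omega;\R^N)$ is admissible for \eqref{B} if
\begin{equation}\label{weak}
\int_\Omega\sigma\cdot\nabla\varphi\,dx=\int_\Omega f\varphi\,dx+\int_{\partial\Omega}\gamma\,\varphi\,d\mathcal H^{N-1}\qquad\text{for every }\varphi\in W^{1,p}(\Omega).
\end{equation}

\begin{definition}
The {\it flat set} $\T(H)\subset\R^N$ is the union of all the closed nondegenerate triangles on which $H$ is finite and affine.
\end{definition}

\begin{main}
Let $\Omega\subset\R^N$ be a bounded connected open set with Lipschitz boundary, and let $H$ be a convex function satisfying \eqref{growth}.
\begin{enumerate}
\item[{\it i)}] Let $f\in L^q(\Omega)$ and $\gamma\in L^q(\partial\Omega)$ satisfy $\int_\Omega f+\int_{\partial\Omega}\gamma=0$. Then \eqref{B} has a solution, and any two solutions satisfy
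\[
\sigma_0(x)=\sigma_1(x)\qquad\text{for a.e. }x\text{ such that }\sigma_0(x)\notin\T(H).
\]
\item[{\it ii)}] The solution is unique for all such $f$ and $\gamma$ if and only if $\T(H)=\emptyset$.
\end{enumerate}
\end{main}

\begin{oss}
We assume no differentiability of $H$ and no quantitative convexity. Its graph may contain any number of segments, in any position. For instance, $\T(H)$ is empty if $H(z)=\ell(\|z\|)$, where $\ell$ is convex and strictly increasing and the norm is strictly convex. Indeed, a function which is affine on a triangle is constant on some segment. This covers \eqref{model}. In the plane, $\T(H)$ is also empty for $H(z)=\|z\|^q$ with an arbitrary norm.

Some assumption on the source is necessary. Even for \eqref{model}, uniqueness fails when $f$ is only a finite measure in the dual of $W^{1,p}(\Omega)$, see Appendix \ref{app}.
\end{oss}

Section \ref{sec:6} contains two companion results. Theorem \ref{teo:whole} removes the power growth when $\Omega=\R^N$; it gives uniqueness of the flow minimizing $\int|\sigma|$ under the capacity constraint $|\sigma|\le1$. Theorem \ref{teo:free} leaves the boundary flux free and holds on every bounded open set. We do not treat costs depending on $x$, nor measure-valued flows for costs of linear growth.

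\subsection{Steps of the proof}
Let $F$ be the Legendre transform of $H$. By duality, there is a potential $u$ such that every solution satisfies $\sigma\in\partial F(\nabla u)$. Let $\tau=\sigma_1-\sigma_0$ be the difference of two solutions. The heart of the paper is the identity
\begin{equation}\label{key}
\dv\big(g(\nabla u)\,\tau\big)=0\qquad\text{for every bounded Borel function }g.
\end{equation}

In the first step we prove \eqref{key} inside $\Omega$, by comparing $u$ with its translates $u(\cdot+h\omega)$. Since there is no ellipticity, this yields no bound on $D^2u$. However, $F$ has a corner in the direction $\tau(x)$ at the point $\nabla u(x)$. The comparison therefore controls the {\it first} power of $|\tau\cdot(\nabla u(\cdot+h\omega)-\nabla u)|$, and an error $o(h)$ is enough to show that $\nabla u$ does not vary along $\tau$.

In the second step we show that $g(\nabla u)\,\tau$ has no flux through $\partial\Omega$. This excludes closed polygonal paths which bounce on the boundary. Only inward translations are available here, and they leave a boundary term of order $h$. We prove that this term has a favorable sign in the limit.

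Finally, where $\partial F(\nabla u)$ is a segment, the direction of $\tau$ is a function of $\nabla u$. Then \eqref{key} says that this part of $\tau$ is a superposition of whole straight lines. As $\Omega$ is bounded, it vanishes.

\subsection{Comparison with previous results}
As far as we know, no uniqueness criterion for \eqref{B} was available beyond the two cases recalled above. The related question for scalar integrals $\int[F(\nabla u)-fu]$ with $F$ not strictly convex has a long history, see Marcellini \cite{Ma}, Cellina \cite{Ce}, Kawohl, Star\'a and Wittum \cite{KSW}, and Bouchitt\'e and Bousquet \cite{BoB}. These works concern affine boundary data or isotropic integrands. In particular, the role of the dimension of the faces appears in \cite{Ce} for affine data. When $N=2$ and $f=0$, a stream function turns \eqref{B} into a scalar problem, but there is no such reduction for $N\ge3$.

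Several of our tools have well-known antecedents. Comparison with translates is the basis of the Hilbert--Haar theory. For nonsmooth degenerate Lagrangians with a source term it is used by Bousquet and Brasco \cite{BB}, who combine it with uniform convexity outside a ball to obtain Lipschitz bounds. In Section \ref{sec:6} we use the variant based on the duality gap, described by Santambrogio in \cite{Sa}. Identity \eqref{key} is a renormalization property in the sense of DiPerna and Lions \cite{DL}. Its reading as a free transport equation is familiar from the kinetic formulation of the eikonal equation \cite{JOP}. Estimate \eqref{rellich} below is a nonlinear form of the Rellich inequality used by Jerison and Kenig \cite{JK}.

\subsection{Plan of the paper}
Section \ref{sec:2} collects facts from convex analysis and two elementary lemmas. We prove \eqref{key} in the interior in Section \ref{sec:3}, and up to the boundary in Section \ref{sec:4}. The Main Theorem is proved in Section \ref{sec:5}. Section \ref{sec:6} contains the variants and the applications, and the Appendix contains a counterexample.

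\section{Preliminaries}\label{sec:2}

For $k>0$ we set $T_k(s)=\max\{-k,\min\{s,k\}\}$. Given a unit vector $\omega$ and $h>0$, we write $\delta_hw=w(\cdot+h\omega)-w$.

\subsection{Faces and potentials}
Let $F(\xi)=\sup_z[z\cdot\xi-H(z)]$. This convex function satisfies \eqref{growth} with $p$ in place of $q$ and a different constant. The {\it faces}
\[
\partial F(\xi)=\{z\in\R^N\,:\,H(z)+F(\xi)=z\cdot\xi\}
\]
are nonempty compact convex sets on which $H$ is affine. Their elements satisfy $|z|^q\le C(1+|\xi|^p)$. Every face of dimension at least two is contained in $\T(H)$. We set
\[
\Gamma=\{\xi\in\R^N\,:\,\dim\partial F(\xi)=1\}.
\]
For $\xi\in\Gamma$, let $e(\xi)$ be the unit vector parallel to $\partial F(\xi)$ whose first nonzero coordinate is positive. Outside $\Gamma$, let $e$ be a fixed unit vector. The map $\partial F$ is upper semicontinuous, hence Borel for the Hausdorff distance. Thus $\Gamma$ and $e$ are Borel.

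\begin{lm}\label{lm:dual}
Under the assumptions of part {\it i)} of the Main Theorem, \eqref{B} has a solution. Moreover, there is $u\in W^{1,p}(\Omega)$ such that an admissible $\sigma$ is a solution if and only if $\sigma\in\partial F(\nabla u)$ a.e. in $\Omega$.
\end{lm}
\begin{proof}
By the Poincar\'e inequality, $X=\{\nabla\varphi:\varphi\in W^{1,p}(\Omega)\}$ is closed in $L^p$, and the right-hand side of \eqref{weak} is a bounded functional on $X$. So the admissible fields form a translate of $X^\perp$, and the direct method gives a solution $\sigma_0$.

The cost is convex and continuous on $L^q$. Hence it has a subgradient at $\sigma_0$ which belongs to $X^{\perp\perp}=X$, see \cite[Chapter I]{ET}. Call it $\nabla u$. Then $\nabla u\in\partial H(\sigma_0)$ a.e., and for every admissible $\sigma$
\[
\int_\Omega[H(\sigma)-H(\sigma_0)]\,dx=\int_\Omega[H(\sigma)+F(\nabla u)-\sigma\cdot\nabla u]\,dx.
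\]
The last integrand is nonnegative, and it vanishes exactly where $\sigma\in\partial F(\nabla u)$.
\end{proof}

\subsection{Two auxiliary results}
In the next lemma and in Section \ref{sec:3}, the conjugate exponents $p,q$ may take any value in $[1,\infty]$.

\begin{lm}[Chain rule]\label{lm:chain}
Let $O\subset\R^N$ be open and bounded, $u\in W^{1,p}(O)$, $\tau\in L^q(O;\R^N)$ and $\varphi\in C^1_c(\R^N)$. Suppose that
\[
\int_O\tau\cdot\nabla(\varphi\,v)\,dx=0\qquad\text{for every bounded }v\in W^{1,p}(O).
\]
Let $\omega_1,\dots,\omega_N$ be a basis of $\R^N$. Suppose that for every $k>0$ and every $j$ there are functions $\zeta^j_h\in W^{1,p}(O)$ such that, as $h\to0$,
\[
\zeta_h^j\to T_k(\omega_j\cdot\nabla u)\ \text{ in measure},\qquad \int_O|\varphi|\,|\tau\cdot\nabla\zeta^j_h|\,dx\to0.
\]
Then $\int_Og(\nabla u)\,\tau\cdot\nabla\varphi\,dx=0$ for every bounded Borel function $g$.
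\end{lm}
\begin{proof}
First let $g\in C^1_c(\R^N)$. Write $g(\xi)=\Theta(\omega_1\cdot\xi,\dots,\omega_N\cdot\xi)$, and choose $k$ so that $\Theta$ is supported in $(-k,k)^N$. Set $\zeta_h=(\zeta_h^1,\dots,\zeta_h^N)$ and take $v=\Theta(\zeta_h)$. We get
\[
\int_O\Theta(\zeta_h)\,\tau\cdot\nabla\varphi\,dx=-\sum_{j=1}^N\int_O\varphi\,\partial_j\Theta(\zeta_h)\,\tau\cdot\nabla\zeta^j_h\,dx\longrightarrow0.
\]
The functions $\Theta(\zeta_h)$ are uniformly bounded and converge in measure to $g(\nabla u)$, which proves the claim for this $g$. Hence the image under $\nabla u$ of the finite signed measure $\tau\cdot\nabla\varphi\,dx$ is zero. This gives the claim for all bounded Borel $g$.
\end{proof}

\begin{lm}[Flows along straight lines]\label{lm:lines}
Let $O\subset\R^N$ be open, $b\in L^1_{\rm loc}(O)$, and let $n:O\to\Sf$ be measurable. Suppose that $\dv(g(n)\,b\,n)=0$ in $O$ for every bounded Borel $g:\Sf\to\R$. Then, for every such $g$,
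\begin{equation}\label{abs}
\dv\big(g(n)\,|b|\,n\big)=0\qquad\text{in }O.
\end{equation}
If moreover $O=\R^N$ and $b\in L^1(\R^N)$, then $b=0$ a.e.
\end{lm}
\begin{proof}
Let $M$ be the image of $b\,dx$ under $x\mapsto(x,n(x))$. This map is injective, so $|M|$ is the image of $|b|\,dx$. By assumption,
\[
\int_{O\times\Sf}\omega\cdot\nabla_x\Phi(x,\omega)\,dM=0
\]
when $\Phi(x,\omega)=\varphi(x)g(\omega)$ with $\varphi\in C_c^\infty(O)$. By $C^1$ approximation with polynomials multiplied by a cutoff function, the same holds for every smooth $\Phi$ with compact support in $O\times\Sf$.

Let $S_t(x,\omega)=(x+t\omega,\omega)$, let $U\Subset O$ be open, and let $|t|<\operatorname{dist}(U,\partial O)$. If $\Phi$ is supported in $U\times\Sf$, the previous identity applied to $\Phi\circ S_t$ shows that $\int\Phi\circ S_t\,dM$ does not depend on $t$. Thus $M(S_t^{-1}A)=M(A)$ for every Borel set $A\subset U\times\Sf$. Since $S_t$ is a homeomorphism, $|M|$ has the same property. So
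\[
t\mapsto\int_O\varphi(x+t\,n(x))\,g(n(x))\,|b(x)|\,dx
\]
is constant near $0$ for every $\varphi\in C^\infty_c(U)$. Differentiation at $t=0$ gives \eqref{abs}.

For the last statement, take $g(n)=n_j$ and test \eqref{abs} with $x_j\,\chi(x/R)$, where $\chi\in C_c^\infty(\R^N)$ equals $1$ near the origin. As $R\to\infty$, dominated convergence gives $\int|b|\,n_j^2\,dx=0$. It remains to sum over $j$.
\end{proof}

\section{A weaker result: the interior identity}\label{sec:3}

The next statement is local and uses only the monotonicity of $\partial F$.

\begin{prop}\label{prop:interior}
Let $\Omega\subset\R^N$ be open and let $F:\R^N\to\R\cup\{+\infty\}$ be any proper convex function. Let $u\in W^{1,p}_{\rm loc}(\Omega)$, $f\in L^1_{\rm loc}(\Omega)$ and $\sigma_0,\sigma_1\in L^q_{\rm loc}(\Omega;\R^N)$ satisfy
\[
-\dv\sigma_i=f\ \text{ in }\Omega,\qquad \sigma_i\in\partial F(\nabla u)\ \text{ a.e.},\qquad i=0,1.
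\]
Then $\tau=\sigma_1-\sigma_0$ satisfies \eqref{key} in the sense of distributions in $\Omega$.
\end{prop}
\begin{proof}
Set $\sigma=(\sigma_0+\sigma_1)/2$ and fix a unit vector $\omega$. For a.e. $x\in\Omega$ with $x+h\omega\in\Omega$, we have
\[
\sigma(x+h\omega)\in\partial F(\nabla u(x+h\omega)),\qquad \sigma(x)\pm\tfrac12\,\tau(x)\in\partial F(\nabla u(x)).
\]
By monotonicity, $(\delta_h\sigma\mp\frac12\tau)\cdot\nabla\delta_hu\ge0$ for both signs. That is,
\begin{equation}\label{corner}
|\tau\cdot\nabla\delta_hu|\le2\,\delta_h\sigma\cdot\nabla\delta_hu.
\end{equation}
Let $\varphi\in C^1_c(O)$, where $O\Subset\Omega$ is open, and choose $\eta\in C^\infty_c(O)$ with $\eta\ge|\varphi|$. For $k>0$ and small $h$, define $\zeta_h=T_k(\delta_hu/h)\in W^{1,p}(O)$. Its gradient is a nonnegative multiple of $\nabla\delta_hu$, so \eqref{corner} gives $|\tau\cdot\nabla\zeta_h|\le2\,\delta_h\sigma\cdot\nabla\zeta_h$.

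The function $\eta\,\zeta_h$ is bounded and compactly supported. By mollification, it can be used to test the equation $-\dv\delta_h\sigma=\delta_hf$. We obtain
\[
\begin{split}
\int_O\eta\,|\tau\cdot\nabla\zeta_h|\,dx&\le2\int_O\zeta_h\,(\eta\,\delta_hf-\delta_h\sigma\cdot\nabla\eta)\,dx\\
&\le2k\,\|\eta\|_{C^1}\big(\|\delta_hf\|_{L^1(O)}+\|\delta_h\sigma\|_{L^1(O)}\big).
\end{split}
\]
The right-hand side tends to $0$, because translations are continuous in $L^1$. Moreover, $\zeta_h\to T_k(\omega\cdot\nabla u)$ in $L^1(O)$. We let $\omega$ run through a basis and apply Lemma \ref{lm:chain}.
\end{proof}

\section{The identity up to the boundary}\label{sec:4}

We return to the setting of part {\it i)} of the Main Theorem, with $u$ given by Lemma \ref{lm:dual}.

\begin{teo}\label{teo:boundary}
Let $\sigma_0,\sigma_1$ be solutions of \eqref{B} and let $\tau=\sigma_1-\sigma_0$. Then
\begin{equation}\label{keyglobal}
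\int_\Omega g(\nabla u)\,\tau\cdot\nabla\varphi\,dx=0
\end{equation}
for every $\varphi\in C^1_c(\R^N)$ and every bounded Borel function $g$.
\end{teo}

In particular, for every Borel set $A\subset\R^N$, the field equal to $\sigma_1$ on $\{\nabla u\in A\}$ and to $\sigma_0$ elsewhere is again a solution.

Let $\sigma=(\sigma_0+\sigma_1)/2$ and $x_0\in\partial\Omega$. We call a unit vector $\omega$ {\it inward} if, in orthonormal coordinates with $e_N=\omega$, the set $\Omega$ coincides near $x_0$ with the strict epigraph of a Lipschitz function. The inward vectors form a nonempty open subset of $\Sf$. We will prove that for each of them there is a neighborhood $V$ of $x_0$ such that
\begin{equation}\label{littleo}
\int_{\Omega\cap V}\delta_h\sigma\cdot\nabla\delta_hu\,dx=o(h)\qquad\text{as }h\downarrow0.
\end{equation}
The integrand is nonnegative by \eqref{corner}.

\subsection{Step 0: flattening}
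Let $\psi$ be the Lipschitz function describing $\partial\Omega$, and set $\Psi(y,t)=(y,\psi(y)+t)$. For a small ball $D\subset\R^{N-1}$ and a small $t_0>0$, the map $\Psi$ sends $Q=D\times(0,t_0)$ onto the intersection of $\Omega$ with a neighborhood of $x_0$. It is bi-Lipschitz, preserves Lebesgue measure and commutes with vertical translations. Its Jacobian matrix $J=J(y)$ does not depend on $t$. Define
\[
v=u\circ\Psi,\qquad s=J^{-1}(\sigma\circ\Psi),\qquad G(y,\xi)=F(J(y)^{-T}\xi).
\]
Then $G$ is convex in $\xi$, has $p$-growth from above and below uniformly in $y$, and $s\in\partial_\xi G(y,\nabla v)$ a.e. From now on $\delta_h$ is the increment in $t$. Note that
\[
\delta_hs\cdot\nabla\delta_hv=(\delta_h\sigma\cdot\nabla\delta_hu)\circ\Psi.
\]
We keep the letters $f\in L^q(Q)$ and $\gamma\in L^q(D)$ for the transformed data, with the area element included in $\gamma$. Equation \eqref{weak} becomes
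\begin{equation}\label{flat}
\int_Qs\cdot\nabla\phi=\int_Qf\phi+\int_D\gamma\,\phi(\cdot,0),
\end{equation}
for every $\phi\in W^{1,p}(Q)$ which vanishes near the top and near the lateral boundary of $Q$.

We use cutoff functions $\eta(y,t)=\chi(y)\theta(t)$ with values in $[0,1]$. Here $\chi\in C_c^\infty(D)$, and $\theta$ is smooth, equal to $1$ for $t\le t_0/4$ and to $0$ for $t\ge t_0/2$. For $0<h<t_0/8$ we write
\[
Q_h=D\times(0,h),\qquad \langle w\rangle_h(y)=\frac1h\int_0^hw(y,t)\,dt.
\]
Constants $C$ do not depend on $h$. The trace of $\delta_hv$ on $\{t=0\}$ is $\int_0^h\partial_tv\,dt$. Hence \eqref{flat} with $\phi=\eta\,\delta_hv$ gives
\begin{equation}\label{first}
\int_Q\eta\,s\cdot\nabla\delta_hv=\int_Q\delta_hv\,(\eta f-s\cdot\nabla\eta)+\int_{Q_h}\chi\,\gamma\,\partial_tv.
\end{equation}
We will also use that the $L^p$ norm of $\delta_hv$ on the support of $\eta$ is at most $Ch$.

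\subsection{Step 1: the energy of a boundary layer}
By convexity,
\[
G(y,\nabla v(y,t+h))-G(y,\nabla v(y,t))\ge s\cdot\nabla\delta_hv.
\]
Multiply by $\eta$ and integrate. After a change of variables, the left-hand side is
\[
\int_{Q\setminus Q_h}[\eta(y,t-h)-\eta(y,t)]\,G(y,\nabla v)-\int_{Q_h}\chi\,G(y,\nabla v),
\]
and the first of these two terms is at most $Ch$. Using \eqref{first} for the right-hand side, we find
\[
\int_{Q_h}\chi\,G(y,\nabla v)\le Ch+\int_{Q_h}\chi\,|\gamma|\,|\partial_tv|.
\]
Since $\int_{Q_h}|\gamma|^q\le Ch$, Young's inequality and the coercivity of $G$ give $\int_{Q_h}\chi|\nabla v|^p\le Ch$. Recall that $|s|^q\le C(1+|\nabla v|^p)$. After replacing $D$ by a smaller concentric ball, we therefore have
\begin{equation}\label{rellich}
\int_{Q_h}\big(|\nabla v|^p+|s|^q\big)\le Ch.
\end{equation}

So $\langle\nabla v\rangle_h$ is bounded in $L^p(D)$ and $\langle s\rangle_h$ is bounded in $L^q(D)$. The averages $\langle v\rangle_h$ converge in $L^p(D)$ to the trace $v_0=v(\cdot,0)$. It follows that
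\begin{equation}\label{trace1}
v_0\in W^{1,p}(D),\qquad\langle\nabla_yv\rangle_h\rightharpoonup\nabla_yv_0\quad\text{in }L^p(D).
\end{equation}
Next, take $\phi=\phi_0(y)\,(1-t/h)_+$ in \eqref{flat}, with $\phi_0\in C_c^\infty(D)$. This gives $-\int_D\phi_0\,\langle s_N\rangle_h\to\int_D\phi_0\,\gamma$. Thus
\begin{equation}\label{trace2}
\langle s_N\rangle_h\rightharpoonup-\gamma\quad\text{in }L^q(D).
\end{equation}

\subsection{Step 2: construction of a second test function}
Define on $Q$
\[
W(y,t)=v(y,t)-v(y,(t-h)_+),\qquad\widetilde\eta(y,t)=\eta(y,(t-h)_+).
\]
By \eqref{trace1}, $W\in W^{1,p}(Q)$. It equals $v-v_0$ on $Q_h$, so its trace on $\{t=0\}$ is zero. Moreover, $W(y,t+h)=\delta_hv(y,t)$. We take $\phi=\widetilde\eta\,W$ in \eqref{flat}, split each integral at $t=h$, and shift the upper part down by $h$:
\[
\begin{split}
\int_Q\eta\,s(y,t+h)\cdot\nabla\delta_hv&+\int_{Q_h}\chi\,s\cdot\nabla(v-v_0)\\
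&=\int_Q\delta_hv\,\big[\eta\,f(y,t+h)-s(y,t+h)\cdot\nabla\eta\big]\\
&\quad+\int_{Q_h}(v-v_0)\,(\chi f-s\cdot\nabla\chi).
\end{split}
\]
Subtracting \eqref{first}, we obtain
\begin{equation}\label{split}
\int_Q\eta\,\delta_hs\cdot\nabla\delta_hv=R(h)-E(h),
\end{equation}
where
\[
\begin{split}
R(h)&=\int_Q\delta_hv\,(\eta\,\delta_hf-\delta_hs\cdot\nabla\eta)+\int_{Q_h}(v-v_0)\,(\chi f-s\cdot\nabla\chi),\\
E(h)&=\int_{Q_h}\chi\,\big[s\cdot\nabla(v-v_0)+\gamma\,\partial_tv\big].
\end{split}
\]
The first term of $R(h)$ is $o(h)$, because $\delta_hf$ and $\delta_hs$ tend to $0$ in $L^q$ on the support of $\eta$. So is the second one, because $\|v-v_0\|_{L^p(Q_h)}\le h\,\|\partial_tv\|_{L^p(Q_h)}=o(h)$.

\subsection{Step 3: the sign of the boundary term}
We claim that
\begin{equation}\label{sign}
\liminf_{h\downarrow0}\frac{E(h)}h\ge0.
\end{equation}
Take a sequence $h\downarrow0$ realizing the lower limit. By \eqref{rellich}, we may assume that $\langle\partial_tv\rangle_h\rightharpoonup a$ in $L^p(D)$. Set $\xi_0=(\nabla_yv_0,a)$, so that $\langle\nabla v\rangle_h\rightharpoonup\xi_0$ by \eqref{trace1}. Since $s\in\partial_\xi G(y,\nabla v)$,
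\[
s\cdot\nabla(v-v_0)=s\cdot(\nabla v-\xi_0)+s_N\,a\ge G(y,\nabla v)-G(y,\xi_0)+s_N\,a.
\]
By Jensen's inequality in the variable $t$,
\[
\frac{E(h)}h\ge\int_D\chi\,\big[G(y,\langle\nabla v\rangle_h)-G(y,\xi_0)\big]+\int_D\chi\,\big[a\,\langle s_N\rangle_h+\gamma\,\langle\partial_tv\rangle_h\big].
\]
The first integral has nonnegative lower limit, by weak lower semicontinuity of convex integrals. By \eqref{trace2}, the second one converges to $\int_D\chi\,(-a\gamma+\gamma a)=0$. This proves \eqref{sign}.

\subsection{Step 4: conclusion}
The integrand on the left of \eqref{split} is nonnegative. By Steps 2 and 3, its integral is $o(h)$. Choosing $\chi=1$ near the center of $D$, we get \eqref{littleo}.

Now pick a basis $\omega_1,\dots,\omega_N$ of inward vectors, and a ball $V$ centered at $x_0$ for which \eqref{littleo} holds for each of them. For small $h$, the functions
\[
\zeta^j_h=T_k\left(\frac{u(\cdot+h\omega_j)-u}{h}\right)
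\]
belong to $W^{1,p}(\Omega\cap V)$, and they converge in measure to $T_k(\omega_j\cdot\nabla u)$. By \eqref{corner} and \eqref{littleo}, $\tau\cdot\nabla\zeta_h^j\to0$ in $L^1(\Omega\cap V)$. By \eqref{weak}, $\tau$ is orthogonal to the gradient of every function in $W^{1,p}(\Omega)$. So Lemma \ref{lm:chain}, with $O=\Omega\cap V$, gives \eqref{keyglobal} for $\varphi\in C^1_c(V)$. Proposition \ref{prop:interior} gives it for $\varphi\in C^1_c(\Omega)$. A partition of unity completes the proof of Theorem \ref{teo:boundary}.\qed

\section{Proof of the Main Theorem}\label{sec:5}

\subsection{Step 1: uniqueness outside the flat set}
Existence was shown in Lemma \ref{lm:dual}. Let $\sigma_0,\sigma_1$ be solutions and let $\tau=\sigma_1-\sigma_0$. Both solutions take their values in $\partial F(\nabla u)$, so $\tau$ is parallel to $e(\nabla u)$ a.e. on $\{\nabla u\in\Gamma\}$. On $\Omega$ we set
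\begin{equation}\label{bn}
n=e(\nabla u),\qquad b=1_\Gamma(\nabla u)\,\tau\cdot n,\qquad\text{so that}\quad b\,n=1_\Gamma(\nabla u)\,\tau.
\end{equation}
Outside $\Omega$ we set $b=0$ and let $n$ be constant. For a bounded Borel function $g$ on $\Sf$, Theorem \ref{teo:boundary} applied to $1_\Gamma\cdot(g\circ e)$ gives
\[
\dv(g(n)\,b\,n)=0\qquad\text{in }\R^N.
\]
By Lemma \ref{lm:lines}, $b=0$. Hence $\tau=0$ a.e. where $\partial F(\nabla u)$ is a segment, and the same is trivially true where it is a point. At almost every remaining $x$, we have $\sigma_0(x)\in\partial F(\nabla u(x))\subset\T(H)$. This proves {\it i)} and the sufficiency in {\it ii)}.

\subsection{Step 2: necessity}
Suppose that $H$ is affine on a triangle with barycenter $z$, and let $\omega_1,\omega_2$ be two of its edge vectors. Take $f=0$ and $\gamma=z\cdot\nu$. Testing \eqref{weak} with linear functions shows that every admissible field has mean $z$. By Jensen's inequality, its cost is at least $|\Omega|\,H(z)$. For $\phi\in C^\infty_c(\Omega)$, the field
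\[
z+(\omega_2\cdot\nabla\phi)\,\omega_1-(\omega_1\cdot\nabla\phi)\,\omega_2
\]
is admissible. If $\|\nabla\phi\|_\infty$ is small, its values lie in the triangle, so its cost is exactly $|\Omega|\,H(z)$. Thus there are infinitely many solutions.\qed

\section{More general problems}\label{sec:6}

\subsection{Superlinear costs and capacity constraints}
On the whole space we can drop \eqref{growth}. A Sobolev potential need not exist, so we work with approximate ones.

\begin{teo}\label{teo:whole}
Let $H:\R^N\to[0,+\infty]$ be convex, lower semicontinuous and finite near the origin. Suppose that $H(0)=0$, that $H(z)\ge c|z|$ for some $c>0$, and that $H(z)/|z|\to+\infty$ as $|z|\to\infty$. Let $f\in C_c(\R^N)$, and suppose that there are $\lambda>1$ and $\overline\sigma\in L^1(\R^N;\R^N)$ with $-\dv\overline\sigma=\lambda f$ and $\int H(\overline\sigma)<\infty$. Then the problem
\[
m=\min\left\{\int_{\R^N}H(\sigma)\,dx\,:\,\sigma\in L^1(\R^N;\R^N),\ -\dv\sigma=f\right\}
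\]
has a solution. Any two solutions $\sigma_0,\sigma_1$ agree at a.e. $x$ such that $\sigma_0(x)\notin\T(H)$.
\end{teo}

For example, if $f\in C_c(\R^N)$ can be carried by an integrable flow with $\|\sigma\|_\infty<1$, then exactly one flow minimizes $\int|\sigma|$ under the constraint $|\sigma|\le1$.

\begin{proof}
The Legendre transform $F$ is finite and nonnegative, and it vanishes for $|\xi|\le c$. Since $H$ is bounded near $0$, we also have $F(\xi)\ge c'|\xi|-C$ with $c'>0$. We define $\Gamma$ and $e$ as in Section \ref{sec:2}.

The functional $\xi\mapsto\int F(\xi)$ is convex and continuous on $C_0(\R^N;\R^N)$. Its conjugate equals $\int H(\sigma)$ on absolutely continuous measures and $+\infty$ on the other ones, see \cite{BV,Ro}. The field $\overline\sigma/\lambda$ is admissible and has finite cost. Hence Fenchel--Rockafellar duality \cite[Chapter III]{ET} shows that the minimum is attained and that
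\[
m=\sup_{u\in C^\infty_c(\R^N)}\int_{\R^N}[fu-F(\nabla u)]\,dx.
\]

{\it Part I: translations.} For $0<\varepsilon<1$, choose $u=u_\varepsilon\in C^\infty_c(\R^N)$ with $\int[fu-F(\nabla u)]\ge m-\varepsilon^2$. Since
\[
\lambda\int fu=\int\overline\sigma\cdot\nabla u\le\int H(\overline\sigma)+\int F(\nabla u),
\]
we get $(\lambda-1)\int F(\nabla u)\le\int H(\overline\sigma)+\lambda$. Thus $\nabla u_\varepsilon$ is bounded in $L^1_{\rm loc}$.

Let $\sigma_0,\sigma_1$ be solutions, let $\tau=\sigma_1-\sigma_0$, and set
\[
K_i(x,\xi)=H(\sigma_i(x))+F(\xi)-\sigma_i(x)\cdot\xi\ge0.
\]
For every $y\in\R^N$, the equation $-\dv\sigma_i=f$ gives
\[
\int K_i(x,\nabla u(x+y))\,dx\le\varepsilon^2+\int f\,\big(u-u(\cdot+y)\big).
\]
Add the same inequality for $-y$. Since $f$ is uniformly continuous with compact support, we obtain, uniformly for $|y|\le\varepsilon$,
\begin{equation}\label{gap}
\int K_i(x,\nabla u(x+y))\,dx\le2\varepsilon^2+\int\big(f(\cdot+y)-f\big)\big(u(\cdot+y)-u\big)=o(\varepsilon).
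\end{equation}
Let $\rho_\varepsilon$ be a standard mollifier supported in $\{|y|\le\varepsilon\}$, and set $\xi_\varepsilon=\rho_\varepsilon*\nabla u_\varepsilon$. By \eqref{gap} and Jensen's inequality,
\begin{equation}\label{gap2}
\int K_i(x,\xi_\varepsilon(x))\,dx\to0,\qquad i=0,1.
\end{equation}
Observe that $\tau\cdot\xi=H(\sigma_1)-H(\sigma_0)+K_0(x,\xi)-K_1(x,\xi)$, and that $\partial_j\rho_\varepsilon$ has integral zero. As $\xi_\varepsilon$ is a gradient, its $j$-th component satisfies
\[
\tau\cdot\nabla\xi^j_\varepsilon=\tau\cdot\partial_j\xi_\varepsilon=\int\partial_j\rho_\varepsilon(y)\,(K_0-K_1)(x,\nabla u(x-y))\,dy.
\]
Since $\|\partial_j\rho_\varepsilon\|_{L^1}\le C/\varepsilon$, estimate \eqref{gap} yields
\begin{equation}\label{along}
\tau\cdot\nabla\xi_\varepsilon^j\to0\qquad\text{in }L^1(\R^N).
\end{equation}

{\it Part II: passage to the limit.} Along a subsequence, $\xi_\varepsilon$ generates a Young measure $(\pi_x)$, see \cite[Chapter 8]{FL}. That is, the $\pi_x$ are probability measures, and $g(\xi_\varepsilon)$ converges weakly-$*$ in $L^\infty$ to $\int g\,d\pi_x$ for $g\in C_c(\R^N)$. Moreover,
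\[
\iint K(x,\xi)\,d\pi_x(\xi)\,dx\le\liminf_{\varepsilon\to0}\int K(x,\xi_\varepsilon(x))\,dx
\]
for every nonnegative Carath\'eodory function $K$. By \eqref{gap2}, for a.e. $x$,
\begin{equation}\label{conj}
\sigma_0(x),\,\sigma_1(x)\in\partial F(\xi)\qquad\text{for }\pi_x\text{-a.e. }\xi.
\end{equation}
For $g\in C^1_c(\R^N)$, we have $\dv(g(\xi_\varepsilon)\tau)\to0$ in $L^1$ by \eqref{along}. Therefore
\begin{equation}\label{young}
\dv\left(\tau\int g\,d\pi_x\right)=0\qquad\text{in }\R^N.
\end{equation}
As in Lemma \ref{lm:chain}, this extends to every bounded Borel function $g$.

Where $\tau\ne0$, let $n$ be the unit vector parallel to $\tau$ whose first nonzero coordinate is positive. Elsewhere let $n$ be constant. By \eqref{conj}, for a.e. $x$ with $\tau(x)\neq0$ we have $e(\xi)=n(x)$ for $\pi_x$-a.e. $\xi\in\Gamma$. We apply \eqref{young} to the functions $1_\Gamma\cdot(g\circ e)$. It shows that $n$ and $b=\pi_x(\Gamma)\,\tau\cdot n$ satisfy the assumptions of Lemma \ref{lm:lines}, so $b=0$. On the other hand, by \eqref{conj}, $\pi_x(\Gamma)=1$ for a.e. $x$ such that $\tau(x)\ne0$ and $\sigma_0(x)\notin\T(H)$. These points therefore form a null set.
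\end{proof}

\subsection{Free boundary flux}
When no condition is imposed on $\partial\Omega$, the interior identity is enough.

\begin{teo}\label{teo:free}
Let $\Omega\subset\R^N$ be any bounded open set and let $f\in L^q(\Omega)$. Let $H$ be convex and satisfy \eqref{growth}. If $\T(H)=\emptyset$ and $H$ has a single minimum point, then the problem
\[
\min\left\{\int_\Omega H(\sigma)\,dx\,:\,\sigma\in L^q(\Omega;\R^N),\ -\dv\sigma=f\text{ in }\Omega\right\}
\]
has exactly one solution.
\end{teo}
\begin{proof}
The proof of Lemma \ref{lm:dual} applies with $W^{1,p}_0(\Omega)$ in place of $W^{1,p}(\Omega)$. It gives existence and a potential $u\in W^{1,p}_0(\Omega)$. Change the sign of $e(\xi)$ where needed, so that $e(\xi)\cdot\xi\ge0$. Given two solutions, define $b$ and $n$ by \eqref{bn}. Then $\tau=b\,n$, since $\T(H)=\emptyset$.

By Proposition \ref{prop:interior} and Lemma \ref{lm:lines}, equation \eqref{abs} holds in $\Omega$, and it can be tested with functions in $W^{1,p}_0(\Omega)$. Take $g=1$ and test with $u$. Since $n\cdot\nabla u\ge0$, we get $n\cdot\nabla u=0$ a.e. on $\{b\ne0\}$. Next take $g(n)=n_j$, test with $x_j|u|$ and sum over $j$. This gives $\int_\Omega|b|\,|u|=0$. Hence $u=0$, and so $\nabla u=0$, a.e. on $\{b\ne0\}$. But $\partial F(0)$ is the set of minimum points of $H$, so $0\notin\Gamma$. By \eqref{bn}, $b=0$ a.e.
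\end{proof}

The case $f=0$ shows that the assumption on the minimum point is necessary.

\subsection{Two applications}
Let $\Omega$ be any bounded open set. Fix $0<\alpha<\beta$, a number $\kappa$ with $\alpha|\Omega|<\kappa<\beta|\Omega|$, and $f\in L^2(\Omega)$. A classical problem of optimal design \cite{CM,MT} is to minimize the compliance
\[
\mathcal C(a)=\max_{v\in W^{1,2}_0(\Omega)}\int_\Omega\big[2fv-a|\nabla v|^2\big]\,dx
\]
among measurable conductivities with $\alpha\le a\le\beta$ and $\int_\Omega a=\kappa$. The maximizer $v$ is the {\it state} of $a$. It is well known that the optimal state is unique. Our results give uniqueness of the conductivity.

\begin{coro}
Two optimal conductivities $a_0,a_1$ have the same state $u$ and agree a.e. on $\{\nabla u\ne0\}$. If $f\ne0$ a.e., they agree a.e. in $\Omega$.
\end{coro}
\begin{proof}
By convexity, $(a_0+a_1)/2$ is optimal. Let $u$ be its state. The two numbers $\int[2fu-a_i|\nabla u|^2]$ are at most $\min\mathcal C$, and their average is $\min\mathcal C$. So $u$ is the state of both $a_0$ and $a_1$.

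The derivative of $\mathcal C$ at $a_i$ is $-|\nabla u|^2$. Thus each $a_i$ maximizes $\int a|\nabla u|^2$ among admissible conductivities. It follows that there is $\mu\ge0$ such that $a_i=\beta$ on $\{|\nabla u|>\mu\}$ and $a_i=\alpha$ on $\{|\nabla u|<\mu\}$, for $i=0,1$. Hence
\[
a_i\nabla u\in\partial F(\nabla u),\qquad F(\xi)=\tfrac12\max\big\{\alpha(|\xi|^2-\mu^2),\ \beta(|\xi|^2-\mu^2)\big\}.
\]
We apply Proposition \ref{prop:interior}, and then Lemma \ref{lm:lines} with $b=(a_1-a_0)|\nabla u|$ and $n=\nabla u/|\nabla u|$ (a fixed unit vector where $\nabla u=0$). We get
\begin{equation}\label{absa}
\dv\big(|a_1-a_0|\,\nabla u\big)=0\qquad\text{in }\Omega.
\end{equation}
Testing with $u$ proves the first claim.

If $\mu>0$, then $a_0=a_1=\alpha$ on $\{\nabla u=0\}$. If $\mu=0$, then $-\beta\Delta u=f$. In that case $u\in W^{2,2}_{\rm loc}(\Omega)$, so $f=0$ a.e. on $\{\nabla u=0\}$. This proves the second claim.
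\end{proof}

The same argument applies to the Lagrange multiplier of elastoplastic torsion. For constant loads, its uniqueness goes back to Brezis \cite{Br}.

\begin{coro}
Let $f\in L^1_{\rm loc}(\Omega)$, and let $u$ be a Lipschitz function on $\overline\Omega$ with $u=0$ on $\partial\Omega$ and $|\nabla u|\le1$. There is at most one $a\in L^1(\Omega)$ such that
\[
a\ge0,\qquad a\,(1-|\nabla u|)=0,\qquad-\dv\big((1+a)\nabla u\big)=f\quad\text{in }\Omega.
\]
\end{coro}
\begin{proof}
Let $F(\xi)=|\xi|^2/2$ for $|\xi|\le1$ and $F=+\infty$ elsewhere. Two multipliers satisfy $(1+a_i)\nabla u\in\partial F(\nabla u)$. Proposition \ref{prop:interior} with $p=\infty$ and Lemma \ref{lm:lines} give \eqref{absa} again. We test with the compactly supported Lipschitz function $u-T_k(u)$ and let $k\downarrow0$. This gives $\int_\Omega|a_1-a_0|\,|\nabla u|^2=0$. Since $|\nabla u|=1$ wherever $a_0\ne a_1$, the result follows.
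\end{proof}

\appendix

\section{A counterexample with a singular source}\label{app}

Let $\Omega=(-2,2)^2$ and let $H$ be the cost \eqref{model}. Set
\[
u=\frac{|x_1|-|x_2|}{\sqrt2},\qquad\phi=\frac14\,(1-|x_1|-|x_2|)_+,\qquad\tau=(\partial_2\phi,-\partial_1\phi).
\]
The field $\tau$ is divergence free and compactly supported in $\Omega$. On $\{|x_1|+|x_2|<1\}$ we have
\[
\tau=-\frac{\sqrt2}4\,\operatorname{sign}(x_1x_2)\,\nabla u.
\]
Therefore the two distinct fields $\sigma_\pm=\frac12\nabla u\pm\tau$ have the form $\vartheta_\pm\nabla u$ with $0<\vartheta_\pm<1$. As $|\nabla u|=1$, this gives $\nabla u\in\partial H(\sigma_\pm)$ a.e.

The two fields have the same bounded boundary flux and the same source $f=-\frac12\Delta u$. This is a finite measure carried by the coordinate axes, and it belongs to the dual of $W^{1,p}(\Omega)$ by the trace theorem. For every admissible $\sigma$,
\[
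\int_\Omega[H(\sigma)-H(\sigma_\pm)]\,dx\ge\int_\Omega\nabla u\cdot(\sigma-\sigma_\pm)\,dx=0.
\]
So both fields are optimal, although $\T(H)=\emptyset$.

\end{document}
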